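\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\xk}{\bx_*(k)}
\newcommand{\xl}{\bx_\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
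\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The worst-case sparsity of LASSO minimizers]{The exact worst-case sparsity of LASSO minimizers\\ under the restricted isometry property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible support of the LASSO minimizer when $k$-sparse data is observed, with noise, by a matrix having the Restricted Isometry Property (RIP) with constant $\delta$. Without noise, it is the largest integer below $k/(1-\delta^2)$, as soon as the order of the RIP exceeds $k/(1-\delta^2)$. With noise, we find the exact worst-case support, $\ell_2$-error and $\ell_1$-error throughout the regime studied by Foucart, Tadmor and Zhong. Their sparsity bounds $11k$ for $\delta=0.7$ and $4k$ for $\delta=0.4$ become $2.1k$ and $1.25k$, under weaker hypotheses. We also find the exact noiseless worst case for every RIP order, up to the sharp threshold for sparse recovery, and extend it to noise with bounded correlations. The support and the error stay bounded as $\delta$ increases to this threshold, while at distance $1/(4k)$ above it the support can be arbitrarily large.
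\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Compressive sensing, initiated by Cand\`es, Romberg and Tao \cite{CRT} and by Donoho \cite{Don}, recovers a sparse vector $\bx_*\in\R^N$ from $m\ll N$ linear observations by $\ell_1$-minimization. For noisy observations $\by\approx A\bx_*$, the usual decoder is the LASSO \cite{Tib}, or Basis Pursuit De-Noising \cite{CDS},
\begin{equation}\label{eq:lasso}
\xl\in\operatorname*{arg\,min}_{\bx\in\R^N}J(\bx),\qquad J(\bx):=\lambda|\bx|_1+\frac12|\by-A\bx|_2^2,\qquad\lambda>0.
\end{equation}
Here $|\cdot|_p$ is the $\ell_p$-norm, and $|\cdot|_0$ counts nonzero entries. The standard assumption on $A\in\R^{m\times N}$ is the Restricted Isometry Property (RIP) of integer order $t$ with constant $\delta\in(0,1)$, \cite{CT},
\begin{equation}\label{eq:RIP}
(1-\delta)|\bx|_2^2\le|A\bx|_2^2\le(1+\delta)|\bx|_2^2\qquad\text{whenever }|\bx|_0\le t.
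\end{equation}
The pairs $(t,\delta)$ which guarantee recovery of $k$-sparse data are now known. For constrained $\ell_1$-minimization, Cai and Zhang \cite{CZ} and Zhang and Li \cite{ZL} found the sharp condition
\begin{equation}\label{eq:CZ}
\delta<\sqrt{1-k/t}\quad\text{if } t\ge 4k/3,\qquad\quad \delta<\frac{t}{4k-t}\quad\text{if } 2\le t<4k/3,
\end{equation}
and R.~Y.~Zhang \cite{RYZ} recently showed that the same condition governs the error of \eqref{eq:lasso}.

A small error does not by itself make $\xl$ sparse. Foucart, Tadmor and Zhong \cite{FTZ} proved that under the RIP, the sparsity $s_\lambda:=|\xl|_0$ is at most a constant multiple of $k$. In this paper we find the best such bound.

\subsection{Statement of main results}
Fix $k\ge1$. Let $K$ be a set of indices of $k$ largest entries of $\bx_*$ in absolute value, and let $\xk$ agree with $\bx_*$ on $K$ and vanish elsewhere. We write
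\[
\by=A\xk+\be,
\]
so that $\be$ contains both the measurement error and the compressibility error. If $|\by-A\bx_*|_2\le\epsilon$ and the columns of $A$ have unit length, as in \cite{FTZ}, then $|\be|_2\le\mu$ with $\mu=|\bx_*-\xk|_1+\epsilon$. Below, $\mu$ may be any upper bound for $|\be|_2$, and the columns need not be normalized. We count the false positives,
\[
f_\lambda:=|\supp(\xl)\setminus K|,\qquad\text{so that}\qquad s_\lambda\le k+f_\lambda.
\]
Their worst-case number is determined by
\begin{equation}\label{eq:Phi}
\Phi:=\max_{|\alpha|\le\delta}\Bigg(\sqrt{\frac{\delta^2-\alpha^2}{1-\delta^2}\,k}+\sqrt{1+\alpha}\,\frac{\mu}{\lambda}\Bigg)^2
\le\Bigg(\frac{\delta\sqrt k}{\sqrt{1-\delta^2}}+\sqrt{1+\delta}\,\frac\mu\lambda\Bigg)^2.
\end{equation}
In statements of optimality, an \emph{instance} is a triple $(A,\bx_*,\be)$ of any dimensions, with $k$-sparse $\bx_*$, which satisfies the hypotheses of the theorem for the given parameters.

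\begin{theorem}[{\bf Main result}]\label{thm:main}
Let $|\be|_2\le\mu$, and let $A$ satisfy the RIP \eqref{eq:RIP} of order $t>k+\Phi$. Then the LASSO minimizer is unique, and the following hold.
\begin{enumerate}
\item[(i)] {\bf (Sparsity)}. $f_\lambda<\Phi$, and hence $s_\lambda\le k+\lceil\Phi\rceil-1$.
\item[(ii)] {\bf ($\ell_2$-error bound)}.
\[
\frac{\sqrt{s_\lambda}\,\lambda}{1+\delta}-\frac{\mu}{\sqrt{1+\delta}}\le|\xl-\xk|_2\le\frac{\sqrt k\,\lambda}{1-\delta}+\frac{\mu}{\sqrt{1-\delta}}.
\]
\item[(iii)] {\bf ($\ell_1$-error bound)}. If $\mu\le2\lambda\sqrt{k/(1+\delta)}$, then
\[
|\xl-\xk|_1\le\frac{k\lambda}{1-\delta}+\frac{\sqrt k\,\mu}{\sqrt{1-\delta}}.
\]
For larger $\mu$, this holds with $\mu^2/(4\lambda)$ added on the right.
\item[(iv)] {\bf (Optimality)}. For all $k,\delta,\lambda,\mu$ and $t>k+\Phi$, there is an instance with $s_\lambda=k+\lceil\Phi\rceil-1$, and an instance with equality in the upper bounds displayed in {\rm(ii)} and {\rm(iii)}.
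\end{enumerate}
\end{theorem}

For $\mu=0$, the hypothesis reads $\delta<\sqrt{1-k/t}$, which is the first branch of \eqref{eq:CZ}, and the conclusion is $s_\lambda<k/(1-\delta^2)$. Our second result includes the other branch, where the order $t$ may be smaller than the support being estimated, and even smaller than $k$. We state it for the noise model customary in statistics,
\begin{equation}\label{eq:eta}
|A^\top\be|_\infty\le\eta\lambda,\qquad0\le\eta<1.
\end{equation}
Set
\[
L:=\frac{1+\eta}{1-\eta},\qquad\gamma:=\frac{\delta}{1+\delta},\qquad\Psi_0:=\frac{L^2\delta^2}{1-\delta^2}\,k,
\]
and define the threshold
\begin{equation}\label{eq:dstar}
\delta_*:=\begin{cases}
\displaystyle\sqrt{\frac{t-k}{t-k+L^2k}}&\text{if }(3-\eta)t\ge4k,\\[3ex]
\displaystyle\frac{(1-\eta)t}{4k-(1-\eta)t}&\text{if }(3-\eta)t<4k.
\end{cases}
\end{equation}
For $\eta=0$ this is the threshold in \eqref{eq:CZ}. For $\delta<\delta_*$, let
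\begin{equation}\label{eq:Psi}
\Psi:=\begin{cases}
\Psi_0&\text{if }\Psi_0<t-k,\\[1ex]
\frac12\Big(t-2\gamma k-\sqrt{(t-2\gamma k)^2-(2\gamma kL)^2}\Big)&\text{if }\Psi_0\ge t-k.
\end{cases}
\end{equation}
We check in section \ref{sec:allorders} that $\Psi$ is real and positive.

\begin{theorem}[{\bf RIP of arbitrary order}]\label{thm:all}
Let $A$ satisfy the RIP \eqref{eq:RIP} of order $t\ge2$, and assume \eqref{eq:eta}. If $t$ is odd, assume also that $\eta\le1-2/t$.
\begin{enumerate}
\item[(i)] {\bf (Sparsity)}. If $\delta<\delta_*$, then the LASSO minimizer is unique and $f_\lambda<\Psi$.
\item[(ii)] {\bf ($\ell_2$-error bound)}. If $\delta<\delta_*$, then $|\xl-\xk|_2\le\Gamma\sqrt k\,\lambda$, where $\Gamma:=\frac{1+\eta}{1-\delta}$ if $\Psi_0<t-k$, and $\Gamma:=\frac{3-\eta}{1+\delta}$ otherwise.
\item[(iii)] {\bf (Optimality)}. For every $\delta<\delta_*$, there is an instance with $s_\lambda=k+\lceil\Psi\rceil-1$.
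\item[(iv)] {\bf (Breakdown)}. If $\delta\ge\delta_*+\frac1{4k}$, there are instances with a unique minimizer and arbitrarily large $s_\lambda$. When $\eta=0$ and $t<4k/3$, this holds for every $\delta>\delta_*$.
\end{enumerate}
\end{theorem}

For example, take $\be=0$ and any $\lambda>0$. The RIP of order $2k$ with $\delta<1/\sqrt2$ gives $s_\lambda<2k$. The RIP of order $k\ge2$ with $\delta<1/3$ gives
\[
s_\lambda<k+\frac k4\Bigg(1-\sqrt{\frac{1-3\delta}{1+\delta}}\Bigg)^2<\frac54k.
\]

We now compare these results with earlier work. The main theorem of \cite{FTZ} gives
\[
s_\lambda<(1+\delta)\Big(\beta_\delta\sqrt k+\frac{2\mu}\lambda\Big)^2,\qquad\beta_\delta=\frac{\sqrt{1+\delta}}{\sqrt{1-\delta^2}-\delta/4},
\]
assuming $\mu\le\lambda\sqrt k/2$ and an RIP whose order exceeds this bound. Whenever $\beta_\delta$ is positive it exceeds $(1-\delta)^{-1/2}$, while \eqref{eq:Phi} gives $k+\Phi\le\big(\sqrt{k/(1-\delta^2)}+\sqrt{1+\delta}\,\mu/\lambda\big)^2$. Thus theorem \ref{thm:main} has a weaker hypothesis, and it replaces each of the three upper bounds of \cite{FTZ} by its optimal value. The lower bound in (ii) is that of \cite{FTZ}. Foucart \cite{Fou} extended the sparsity bound to other LASSO-type procedures and to an $\ell_p$-version of the RIP; for the noiseless problem \eqref{eq:lasso}, his bound is $4\frac{1+\delta}{1-\delta}k$.

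In statistics, bounds of order $k$ were obtained in \cite{ZH,BRT,CHZ,BC}. The sharpest deterministic one we know is due to Bellec and Zhang \cite[\S7.1]{BZ}, building on \cite{CHZ}. Under \eqref{eq:RIP} and \eqref{eq:eta}, it bounds $f_\lambda$ by $L^2k\delta/(1-\delta)$, provided this number is less than $t-k$. The exact value $\Psi_0$ is smaller by the factor $\delta/(1+\delta)$, both in the conclusion and in the hypothesis; see also remark \ref{rem:cond}. A quadratic dependence on $\delta$ appears in McRae's work on the matrix LASSO \cite{McR}, where the rank grows by a factor of at most $1+25(\delta+\eta)^2$ when $t=2k$ and $\delta+\eta\le1/16$. For $t=k+1$ and $\be=0$, theorem \ref{thm:main} excludes false positives when $\delta<1/\sqrt{k+1}$, which is Mo's sharp condition for orthogonal matching pursuit \cite{Mo}.

Error bounds for the LASSO were proved on the first branch of \eqref{eq:CZ} in \cite{WZW}, and on both branches in \cite{RYZ}. The constant in \cite{RYZ} tends to infinity at the threshold, whereas $\Gamma$ stays bounded; see remark \ref{rem:RYZ}. The papers \cite{McR,WZW,RYZ} treat low-rank matrices, which we do not. We do not claim that $\Gamma$ is optimal when $\Psi_0\ge t-k$, and we leave open the window $\delta_*\le\delta<\delta_*+\frac1{4k}$, apart from the case stated in (iv).

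\section{Localization and the Restricted Isometry Property}\label{sec:tools}

We use the abbreviations $a:=1-\delta$ and $b:=1+\delta$. The matrix $A_T$ consists of the columns of $A$ indexed by $T$. The restriction $\bx_T$ of a vector is identified with its extension by zero, $\one_T$ is the indicator vector of $T$, and $\preceq$ is the semidefinite order.

\smallskip\noindent
{\bf Optimality conditions}. To each $\bx\in\R^N$ we attach the vector
\begin{equation}\label{eq:v}
\bv=\bv(\bx):=\frac1\lambda A^\top(\by-A\bx),\qquad\text{so that}\qquad A^\top A\big(\bx-\xk\big)=A^\top\be-\lambda\bv.
\end{equation}
By convexity, a vector $\bx$ supported in $T$ minimizes $J$ among all vectors supported in $T$ if and only if
\begin{equation}\label{eq:KKT}
|v_i|\le1\quad\text{and}\quad v_ix_i=|x_i|\qquad\text{for all }i\in T.
\end{equation}
Since the quadratic term of $J$ is strictly convex in $A\bx$, all global minimizers have the same $A\bx$, and hence the same $\bv$.

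\smallskip\noindent
{\bf Saturated pairs}. We call $(\bx,F)$ a \emph{saturated pair} if $F\subset K^c$, $\supp(\bx)\subset K\cup F$, and $\bv=\bv(\bx)$ satisfies
\begin{equation}\label{eq:sat}
|v_i|\le1\ \text{ for }i\in K,\qquad\quad|v_i|\ge1\ \text{ and }\ v_ix_i\ge0\ \text{ for }i\in F.
\end{equation}
A LASSO minimizer and its set of false positives form a saturated pair. The next lemma reduces the sparsity problem to pairs of one prescribed size, where the RIP applies without loss. The argument is related to the primal-dual witness method \cite{Wai} and to optimality certificates for rank-restricted problems \cite{JBAS}.

\begin{lemma}[{\bf Localization}]\label{lem:loc}
Let $n\ge1$. Assume that there is no saturated pair $(\bx,F)$ such that $|F|=n$ and $x_i=0$ for some $i\in F$. Then there is a set $E\subset K^c$, with $|E|\le n-1$, such that every LASSO minimizer is supported in $K\cup E$.
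\end{lemma}

\begin{proof}
Let $\bx$ minimize the coercive function $J$ over the closed set of vectors with at most $n-1$ nonzero entries outside $K$. Put
\[
F_0:=\supp(\bx)\setminus K,\qquad E:=\{i\notin K:|v_i(\bx)|\ge1\}.
\]
Condition \eqref{eq:KKT} holds on $K\cup F_0$, so $F_0\subset E$. If $|E|\ge n$, then any set $F$ of size $n$ with $F_0\subsetneq F\subset E$ gives a pair of the excluded kind. Hence $|E|\le n-1$. It follows that $\bx$ minimizes $J$ among all vectors supported in $K\cup E$, so \eqref{eq:KKT} holds on $K\cup E$. Outside this set, $x_i=0$ and $|v_i|<1$. Therefore $\bx$ is a global minimizer. Any other global minimizer has the same $\bv$, and so it vanishes outside $K\cup E$.
\end{proof}

\noindent
{\bf The RIP on sets larger than its order}. For theorem \ref{thm:all} we need to control $A_{K\cup F}$ when $k+|F|>t$. We do so by averaging over subsets of $K$; averaging over subsets is also the method of \cite{ZL}.

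\begin{lemma}[{\bf Averaged RIP}]\label{lem:avg}
Let $A$ satisfy \eqref{eq:RIP} with $t\ge2$. Let $F\subset K^c$ with $|F|<t$, and put $T:=K\cup F$ and $\ell:=\min\{k,t-|F|\}$. Let $D$ be the diagonal matrix with entries $k/\ell$ on $K$ and $1$ on $F$. Then there is a matrix $C\succeq0$, whose entries vanish outside $K\times K$, such that
\begin{equation}\label{eq:avg}
0\preceq bI-A_T^\top A_T+C\preceq2\delta D.
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=bI-A_T^\top A_T$. The RIP says that $0\le\ip{\bz}{M\bz}\le2\delta|\bz|_2^2$ for all $t$-sparse $\bz\in\R^T$. If $\ell=k$, take $C=0$. Otherwise, let $S$ be a uniformly random subset of $K$ of size $\ell$, and for $\bz\in\R^T$ put $\tilde\bz:=\frac k\ell\bz_S+\bz_F$. This vector is $t$-sparse, so
\[
0\le\E\ip{\tilde\bz}{M\tilde\bz}\le2\delta\,\E|\tilde\bz|_2^2=2\delta\ip{\bz}{D\bz}.
\]
The mean of $\tilde\bz$ is $\bz$. With $c:=\frac{k-\ell}{\ell(k-1)}$, its entries in $K$ have variances $(k-1)cz_i^2$ and covariances $-cz_iz_j$. Therefore
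\[
\E\ip{\tilde\bz}{M\tilde\bz}=\ip{\bz}{M\bz}+c\sum_{\substack{i,j\in K\\ i<j}}\big(M_{ii}z_i^2-2M_{ij}z_iz_j+M_{jj}z_j^2\big).
\]
Each summand is the value of the quadratic form $M$ at a $2$-sparse vector, so it is nonnegative. We define $\ip{\bz}{C\bz}$ to be $c$ times the sum.
\end{proof}

\section{The worst-case sparsity of the LASSO minimizer}\label{sec:sparsity}

\subsection{Sparsity bounds for $\ell_2$-bounded noise}\label{sec:l2noise}
For $p\in[1/b,1/a]$, put $q(p):=\sqrt{(1/a-p)(p-1/b)}$. The substitution $p=1/(1+\alpha)$ turns \eqref{eq:Phi} into
\begin{equation}\label{eq:Phip}
\sqrt\Phi=\max_{1/b\le p\le1/a}\ \frac1p\Big(\sqrt k\,q(p)+\frac\mu\lambda\sqrt p\Big).
\end{equation}

\begin{lemma}[{\bf Saturated pairs within the order of the RIP}]\label{lem:pair}
Assume \eqref{eq:RIP} and $|\be|_2\le\mu$. If $(\bx,F)$ is a saturated pair with $k+|F|\le t$, then $|F|\le\Phi$. The inequality is strict if $\bx_F\ne0$.
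\end{lemma}

\begin{proof}
We may assume $F\ne\emptyset$. Put
\[
T:=K\cup F,\qquad P:=(A_T^\top A_T)^{-1},\qquad\bu:=\frac{\bv_F}{|\bv_F|_2},\qquad p:=\ip{\bu}{P\bu}=|A_TP\bu|_2^2.
\]
The spectrum of $P$ lies in $[1/b,1/a]$, so $(I/a-P)(P-I/b)\succeq0$. As in the variance bound of \cite{BD}, testing this inequality on $\bu$ gives $|P\bu|_2^2-p^2\le q(p)^2$. Since $|(P\bu)_F|_2\ge\ip{P\bu}{\bu}=p$, we obtain
\[
|(P\bu)_K|_2\le q(p).
\]
By \eqref{eq:v}, $\bx-\xk=P(A_T^\top\be-\lambda\bv_T)$. We take the inner product with $\bu$ and use \eqref{eq:sat} and \eqref{eq:Phip}:
\begin{align*}
0\le\ip{\bx_F}{\bu}&=\ip{\be}{A_TP\bu}-\lambda\ip{\bv_K}{P\bu}-\lambda|\bv_F|_2\,p\\
&\le\mu\sqrt p+\lambda\sqrt k\,q(p)-\lambda\sqrt{|F|}\,p\ \le\ \lambda p\big(\sqrt\Phi-\sqrt{|F|}\big).
\end{align*}
The first inequality is strict when $\bx_F\ne0$.
\end{proof}

\begin{proof}[Proof of uniqueness and of {\rm(i)} in theorem \ref{thm:main}]
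Let $n:=\lfloor\Phi\rfloor+1$, so that $k+n\le t$. By lemma \ref{lem:pair}, no saturated pair has $|F|=n$. By lemma \ref{lem:loc}, all minimizers are supported in one set $K\cup E$ of size less than $t$. They have the same image under $A$, and $A_{K\cup E}$ is injective, so they coincide. If $f_\lambda>0$, then lemma \ref{lem:pair} applied to $(\xl,\supp(\xl)\setminus K)$ gives $f_\lambda<\Phi$. If $f_\lambda=0$, the same holds because $\Phi>0$.
\end{proof}

The examples in \cite{FTZ} use $\mu=0.05\sqrt k\,\lambda$. For this noise level, the right side of \eqref{eq:Phi} gives the following bounds on $s_\lambda$. In both rows, it suffices that the order of the RIP be at least the number shown.
\[
\begin{array}{l|ccc}
&\delta=0.7&\delta=0.4&\delta=0.26\\\hline
\text{Foucart, Tadmor and Zhong}&11k&4k&3k\\
\text{Theorem \ref{thm:main}}&2.1k&1.25k&1.11k
\end{array}
\]

\subsection{Sparsity bounds for an RIP of arbitrary order}\label{sec:allorders}
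We now replace the inverse Gram matrix by the averaged RIP.

\begin{lemma}[{\bf Saturated pairs beyond the order of the RIP}]\label{lem:pair2}
Assume \eqref{eq:RIP} with $t\ge2$, and \eqref{eq:eta}. Let $(\bx,F)$ be a saturated pair with $j:=|F|<t$, and put
\[
\ell:=\min\{k,t-j\},\qquad\xi:=\frac{b\,|\bx_K-\xk|_2}{(1-\eta)\lambda\sqrt k}.
\]
Then there is a number $\omega\ge0$ such that
\begin{equation}\label{eq:omega}
\xi\le\omega+L\qquad\text{and}\qquad j+\ell\omega^2\le2\gamma k\,\xi\omega.
\end{equation}
Moreover,
\begin{equation}\label{eq:quad}
j(\ell-2\gamma k)\le(\gamma kL)^2,\qquad\text{with strict inequality if }\bx_F\ne0.
\end{equation}
\end{lemma}

\begin{proof}
We work in $\R^T$, where $T:=K\cup F$. Set
\[
\bh:=\frac{\bx-\xk}{(1-\eta)\lambda},\qquad\bw:=-A_T^\top A_T\bh=\frac{\bv_T-A_T^\top\be/\lambda}{1-\eta}.
\]
By \eqref{eq:eta} and \eqref{eq:sat}, we have $|\bw_K|_2\le L\sqrt k$, while $|w_i|\ge1$ and $w_ih_i\ge0$ for $i\in F$.

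Let $B$ be the middle matrix in \eqref{eq:avg}. The spectrum of $D^{-1/2}BD^{-1/2}$ lies in $[0,2\delta]$, and so $BD^{-1}B\preceq2\delta B$. For $\bg:=B\bh=b\bh+\bw+C\bh$, this yields
\begin{equation}\label{eq:g}
\frac\ell k|\bg_K|_2^2+\sum_{i\in F}g_i(g_i-2\delta h_i)\le2\delta\ip{\bh_K}{\bg_K}.
\end{equation}
For $i\in F$ we have $(C\bh)_i=0$, so
\[
g_i(g_i-2\delta h_i)=(bh_i+w_i)(ah_i+w_i)\ge1+2|h_i|.
\]
Put $\omega:=|\bg_K|_2/\sqrt k$, and note that $\xi=b|\bh_K|_2/\sqrt k$. Then \eqref{eq:g} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:g2}
j+2|\bh_F|_1+\ell\omega^2\le2\gamma k\,\xi\omega.
\end{equation}
Since $C\succeq0$ and $C$ vanishes outside $K\times K$,
\[
|\bg_K|_2|\bh_K|_2\ge\ip{\bg_K}{\bh_K}\ge b|\bh_K|_2^2-L\sqrt k\,|\bh_K|_2.
\]
Hence $\xi\le\omega+L$, which is also true if $\bh_K=0$. This proves \eqref{eq:omega}.

If $\ell\le2\gamma k$, then \eqref{eq:quad} holds trivially, with strict inequality. Otherwise it follows from \eqref{eq:g2}, since
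\[
j+2|\bh_F|_1\le2\gamma kL\omega-(\ell-2\gamma k)\omega^2\le\frac{(\gamma kL)^2}{\ell-2\gamma k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:all}{\rm(i)}]
We verify the hypothesis of lemma \ref{lem:loc} with $n:=\lfloor\Psi\rfloor+1$. Note that $\Psi_0=\gamma^2L^2k/(1-2\gamma)$.

\smallskip\noindent
\emph{Case A: $\Psi_0<t-k$.} Here $\Psi=\Psi_0$ and $n\le t-k$. A saturated pair with $|F|=n$ would have $\ell=k$, and \eqref{eq:quad} would give $n\le\Psi_0$, which is false.

\smallskip\noindent
\emph{Case B: $\Psi_0\ge t-k$.} On the first branch of \eqref{eq:dstar}, the condition $\delta<\delta_*$ is equivalent to $\Psi_0<t-k$. So we are on the second branch. In terms of $j_*:=(1+\eta)t/4$, this fact and the condition $\delta<\delta_*$ give
\begin{equation}\label{eq:jstar}
t-k<j_*,\qquad2\gamma k<\frac t{1+L}=t-2j_*,\qquad\gamma kL<j_*.
\end{equation}
Consider the concave quadratic $Q(j):=j(t-j-2\gamma k)-(\gamma kL)^2$. We have
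\[
Q(0)<0,\qquad Q(t-k)=k(1-2\gamma)(t-k-\Psi_0)\le0,\qquad Q(j_*)>0,
\]
the last by \eqref{eq:jstar}. So $Q$ has two distinct positive roots. The smaller one is $\Psi$, and
\begin{equation}\label{eq:order}
t-k\le\Psi<j_*,\qquad Q>0\ \text{ on }(\Psi,j_*].
\end{equation}
In particular, $t-k\le n-1<j_*$. Moreover, $j_*<t/2$, and $j_*\le(t-1)/2$ for odd $t$ by our assumption on $\eta$. Hence $n\le\lceil j_*\rceil\le t/2$.

Suppose that $(\bx,F)$ is saturated, that $|F|=n$, and that $x_i=0$ for some $i\in F$. Then \eqref{eq:quad} says that $Q(n)\le0$, so $n>j_*$ by \eqref{eq:order}. The pair $(\bx,F\setminus\{i\})$ is also saturated, with the same $\xi$. Lemma \ref{lem:pair2} thus provides numbers $\omega_{n-1}$ and $\omega_n$ which satisfy \eqref{eq:omega} with $\ell=t-j$, for $j=n-1$ and $j=n$ respectively. If $\omega_j>0$, then \eqref{eq:omega} and \eqref{eq:jstar} give $j+(t-j)\omega_j^2<(t-2j_*)\omega_j^2+2j_*\omega_j$, that is,
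\[
(1-\omega_j)\big((2j_*-j)\omega_j-j\big)>0.
\]
Since $n-1<j_*$, this rules out $\omega_{n-1}\ge1$. Since $n>j_*$, it rules out $0<\omega_n\le1$, and $\omega_n=0$ is ruled out by \eqref{eq:omega}. Thus $\omega_{n-1}<1<\omega_n$.

It follows that $\xi\le\omega_{n-1}+L<1+L$, and so $2\gamma k\xi<t$. Now \eqref{eq:omega} with $j=n$ gives $n+(t-n)\omega_n^2<t\omega_n$, that is,
\[
(\omega_n-1)\big((t-n)\omega_n-n\big)<0.
\]
This is impossible, because $\omega_n>1$ and $t-n\ge n$.

\smallskip\noindent
\emph{Conclusion.} In both cases, lemma \ref{lem:loc} places the supports of all minimizers in one set $T=K\cup E$ with $|E|\le\Psi<t$. Lemma \ref{lem:avg} gives $A_T^\top A_T\succeq b(1-2\gamma k/\ell)I$, with $\ell=\min\{k,t-|E|\}$. In Case A, $\ell=k$ and this constant equals $a$. In Case B, $\ell>t-j_*$, and by \eqref{eq:jstar} the constant exceeds $bj_*/(t-j_*)=b(1+\eta)/(3-\eta)$. Hence
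\begin{equation}\label{eq:coercive}
A_T^\top A_T\succeq\frac{1+\eta}{\Gamma}\,I,
\end{equation}
and the minimizer is unique. Finally, in both cases
\begin{equation}\label{eq:root}
\Psi\big(\min\{k,t-\Psi\}-2\gamma k\big)=(\gamma kL)^2.
\end{equation}
So $f_\lambda=\Psi>0$ would contradict the strict form of \eqref{eq:quad}. Therefore $f_\lambda<\Psi$.
\end{proof}

\begin{remark}[{\bf On sparse condition numbers}]\label{rem:cond}
The bound in \cite{BZ} is stated in terms of an upper bound $\kappa>1$ for the condition numbers of $A_T^\top A_T$, over sets $T\supset K$ with $|T|\le t$. Case A needs no more than this. Indeed, when $\ell=k$, lemma \ref{lem:pair2} uses the RIP only through the spectrum of $A_T^\top A_T$, and $\bw$ is unchanged if we multiply this matrix and divide $\bh$ by the same positive number. Taking $\delta=\frac{\kappa-1}{\kappa+1}$, we get $f_\lambda<\frac{(\kappa-1)^2}{4\kappa}L^2k$ whenever the right side is less than $t-k$. The corresponding coefficient in \cite{BZ} is $\frac{\kappa-1}2$.
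\end{remark}

\subsection{Extremal examples}\label{sec:examples}
All our examples come from one construction. Let $A$ be an invertible $N\times N$ matrix and $K=\{1,\dots,k\}$. Suppose that $\bd,\bv,\be\in\R^N$ satisfy
\begin{equation}\label{eq:recipe}
A^\top A\bd=A^\top\be-\lambda\bv,\qquad\bv_K=-\one_K,\qquad|v_i|\le1\ \text{ and }\ v_id_i=|d_i|\ \text{ for }i\notin K.
\end{equation}
Take $\bx_*:=-R\one_K$ with $R>|\bd|_\infty$, and $\by:=A\bx_*+\be$. Then $\bx_*+\bd$ satisfies \eqref{eq:KKT} at every index, so it is the unique minimizer $\xl$, and $s_\lambda=k+|\bd_{K^c}|_0$. To obtain an example with $m<N$, take the direct sum of $A$ with any wide matrix satisfying \eqref{eq:RIP}, and extend $\bx_*$ and $\be$ by zero.

The choice $A=I$, $\be=0$, $N=k$ gives $s_\lambda=k$. To prove that our sparsity bounds are attained, it therefore suffices to realize $s_\lambda=k+f$ for each integer $f\ge1$ below $\Phi$, respectively $\Psi$. In the next two proofs, $N=k+f$, $F=K^c$ and $\bv=-\one_K+\one_F$.

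\begin{proof}[Proof of theorem \ref{thm:main}{\rm(iv)}, sparsity]
Let $1\le f<\Phi$. Let $p$ attain the maximum in \eqref{eq:Phip}, and put $q:=q(p)$. Let $P$ act on the plane with orthonormal basis $\bu_1:=\one_K/\sqrt k$, $\bu_2:=\one_F/\sqrt f$ by the matrix
\[
\begin{pmatrix}1/a+1/b-p&q\\q&p\end{pmatrix},
\]
and as the identity on the orthogonal complement. This matrix has trace $1/a+1/b$ and determinant $1/(ab)$, so its eigenvalues are $1/a$ and $1/b$. Thus $A:=P^{-1/2}$ satisfies \eqref{eq:RIP} for every $t$. The vector $\be:=\mu P^{1/2}\bu_2/\sqrt p$ has norm $\mu$. The vector $\bd:=P(A^\top\be-\lambda\bv)$ lies in the plane, so it is constant on $F$, and
\[
\ip{\bd}{\bu_2}=\mu\sqrt p+\lambda\sqrt k\,q-\lambda\sqrt f\,p=\lambda p\big(\sqrt\Phi-\sqrt f\big)>0.
\]
Hence \eqref{eq:recipe} holds and $s_\lambda=k+f$.
\end{proof}

\begin{remark}[{\bf On normalized columns}]\label{rem:unit}
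If $k,f\ge2$, this example can be given columns of unit length, as assumed in \cite{FTZ}. On the zero-sum vectors supported in $K$, let $A^\top A$ act by the factor $1+(1-|A\bu_1|_2^2)/(k-1)\in[a,b]$ instead of $1$, and do likewise on $F$. The diagonal entries of $A^\top A$ become $1$, and $\bd$ is unchanged. We do not normalize the columns in the examples for theorem \ref{thm:all}.
\end{remark}

For a vector $\bz$, let $\Sigma_t(\bz)$ be the largest sum of at most $t$ of the numbers $z_i^2$. If $c\ge|\bz|_2^2$, the matrix $b(I-\bz\bz^\top/c)$ is positive semidefinite, and its square root satisfies \eqref{eq:RIP} provided that
\begin{equation}\label{eq:rankone}
\Sigma_t(\bz)\le2\gamma c.
\end{equation}
Matrices of this form with $c=|\bz|_2^2$ are the counterexamples to exact recovery in \cite{CZ}.

\begin{proof}[Proof of theorem \ref{thm:all}{\rm(iii)}]
Let $1\le f<\Psi$. Put $\omega:=\Psi/(\gamma kL)$ and $\bz:=\omega\one_K+\one_F$. By \eqref{eq:root},
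\begin{equation}\label{eq:tight}
\Psi+\min\{k,t-\Psi\}\,\omega^2=2\gamma k\omega(\omega+L).
\end{equation}
We claim that $\Sigma_t(\bz)$ is strictly smaller than this number. In Case A, $\Sigma_t(\bz)\le f+k\omega^2<\Psi+k\omega^2$. In Case B, the product of the two roots of $Q$ is $(\gamma kL)^2$, so $\omega<1$ and
\[
\Sigma_t(\bz)\le f+(t-f)\omega^2<\Psi+(t-\Psi)\omega^2.
\]
Also, $f<\Psi<kL\omega$, so $|\bz|_2^2<k\omega(\omega+L)$. We can therefore choose $c$ with $|\bz|_2^2<c<k\omega(\omega+L)$ such that \eqref{eq:rankone} holds.

Let $A$ be the square root of $b(I-\bz\bz^\top/c)$, and define $\be$ by $A^\top\be=\eta\lambda\one$. Then
\[
A^\top\be-\lambda\bv=(1-\eta)\lambda(L\one_K-\one_F),\qquad(A^\top A)^{-1}=\frac1b\Big(I+\frac{\bz\bz^\top}{c-|\bz|_2^2}\Big).
\]
The solution $\bd$ of the equation in \eqref{eq:recipe} thus satisfies
\[
d_i=\frac{(1-\eta)\lambda}b\cdot\frac{k\omega(\omega+L)-c}{c-|\bz|_2^2}>0\qquad\text{for }i\in F.
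\]
Hence $s_\lambda=k+f$.
\end{proof}

Above the threshold, we first make the residual large, and then add many columns which are weakly correlated with it.

\begin{proof}[Proof of theorem \ref{thm:all}{\rm(iv)}]
\emph{Step 1: a singular matrix.} Let $\gamma_*:=\delta_*/(1+\delta_*)$. On the second branch of \eqref{eq:dstar}, put $\omega:=1$. On the first branch, put $\omega:=L\delta_*/(1-\delta_*)$; there $\delta_*\ge(1-\eta)/2$, so $\omega\ge1$. In either case $W:=k\omega(\omega+L)\ge2k$.

For small $\tau>0$, let $\bz$ equal $\omega$ on $K$. Let its remaining entries be ones, followed by a single entry in $[0,1]$, with $|\bz_{K^c}|_1=kL\omega-\tau$. Then
\[
\Sigma_t(\bz)\le2\gamma_*W,\qquad|\bz|_2^2\ge W-\tau-\tfrac14.
\]
Indeed, on the second branch $\Sigma_t(\bz)\le t=2\gamma_*W$. On the first branch $t-k=\gamma_*kL\omega=(1-2\gamma_*)k\omega^2$, so $\Sigma_t(\bz)\le k\omega^2+t-k=2\gamma_*W$. If $\delta\ge\delta_*+\frac1{4k}$, then
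\[
1-\frac{\gamma_*}\gamma=\frac{\delta-\delta_*}{\delta(1+\delta_*)}>\frac1{8k}\ge\frac1{4W},
\]
so we can fix $\tau$ such that $\Sigma_t(\bz)<2\gamma|\bz|_2^2$. If $\eta=0$ and $t<4k/3$, then $kL\omega=k$ is an integer and $|\bz|_2^2\ge W-2\tau$, so this is possible for every $\delta>\delta_*$. By \eqref{eq:rankone}, there is $\delta'<\delta$ such that the square root of
\[
G_0:=(1+\delta')\big(I-\bz\bz^\top/|\bz|_2^2\big)
\]
has the RIP of order $t$ with constant $\delta'$.

\smallskip\noindent
\emph{Step 2: a large residual.} For $\nu>0$, let $A_\nu:=(G_0+\nu I)^{1/2}$, and let $\bh$ minimize
\[
H(\bh):=\frac12|A_\nu\bh|_2^2-L\sum_{i\in K}h_i+|\bh_{K^c}|_1.
\]
Put $\bu:=A_\nu\bh$ and $\bw:=-A_\nu^\top\bu$. The optimality conditions are
\begin{equation}\label{eq:w}
\bw_K=-L\one_K,\qquad|w_i|\le1\ \text{ and }\ w_ih_i=|h_i|\ \text{ for }i\notin K.
\end{equation}
They imply $H(\bh)=\frac12|\bu|_2^2+\ip{\bw}{\bh}=-\frac12|\bu|_2^2$. On the other hand, $H(r\bz)=\frac12\nu r^2|\bz|_2^2-r\tau$ for $r\ge0$. Minimizing over $r$ gives $|\bu|_2^2\ge\tau^2/(\nu|\bz|_2^2)$, which tends to infinity as $\nu\to0$.

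\smallskip\noindent
\emph{Step 3: additional columns.} For any $n\ge1$, with $\one\in\R^n$, set
\[
A:=\begin{pmatrix}A_\nu&-2\bu\one^\top/|\bu|_2^2\\0&I_n\end{pmatrix},\qquad
\hat\bh:=\begin{pmatrix}(1+2n/|\bu|_2^2)\,\bh\\\one\end{pmatrix}.
\]
The off-diagonal block maps $t$-sparse unit vectors to vectors of norm at most $2\sqrt t/|\bu|_2$. So for sufficiently small $\nu$, independent of $n$, the invertible matrix $A$ satisfies \eqref{eq:RIP} with constant $\delta$.

We have $A\hat\bh=(\bu,\one)$, and so $\hat\bw:=-A^\top A\hat\bh=(\bw,\one)$. Hence $\hat\bh$ and $\hat\bw$ still satisfy \eqref{eq:w}. Put $\bd:=(1-\eta)\lambda\hat\bh$ and $\bv:=-\one_K+\hat\bw_{K^c}$, and define $\be$ by $A^\top\be=\eta\lambda(\one_K+\hat\bw_{K^c})$. Then \eqref{eq:eta} and \eqref{eq:recipe} hold, and $s_\lambda\ge k+n$.
\end{proof}

\section{Error bounds}\label{sec:error}

In this section, $\bd:=\xl-\xk$, $\bv:=\bv(\xl)$ and $F:=\supp(\xl)\setminus K$. Taking the inner product of \eqref{eq:v} with $\bd$ and using \eqref{eq:KKT}, we get the standard inequality
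\begin{equation}\label{eq:basic}
|A\bd|_2^2\le\ip{\be}{A\bd}+\lambda|\bd_K|_1-\lambda|\bd_F|_1.
\end{equation}
As in \cite{FTZ}, the sparsity bounds allow us to pass from $A\bd$ to $\bd$.

\subsection{$\ell_2$-error bounds}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(ii)}]
By part (i), $\bd$ is $t$-sparse. Hence
\begin{equation}\label{eq:dK}
|\bd_K|_1\le\sqrt k\,|\bd|_2\le\sqrt{k/a}\,|A\bd|_2.
\end{equation}
Now \eqref{eq:basic} gives $|A\bd|_2\le\mu+\lambda\sqrt{k/a}$, and the upper bound follows from $|\bd|_2\le|A\bd|_2/\sqrt a$.

For the lower bound we follow \cite{FTZ}. The set $S:=\supp(\xl)$ has at most $t$ elements, so
\[
\lambda\sqrt{s_\lambda}=|A_S^\top(\be-A\bd)|_2\le\sqrt b\,\big(\mu+\sqrt b\,|\bd|_2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:all}{\rm(ii)}]
By \eqref{eq:eta}, $\ip{\be}{A\bd}\le\eta\lambda|\bd|_1$. Hence \eqref{eq:coercive} and \eqref{eq:basic} give
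\[
\frac{1+\eta}\Gamma|\bd|_2^2\le|A\bd|_2^2\le(1+\eta)\lambda|\bd_K|_1\le(1+\eta)\lambda\sqrt k\,|\bd|_2.\qedhere
\]
\end{proof}

\begin{remark}[{\bf Comparison near the threshold}]\label{rem:RYZ}
In our notation, the vector theorem of \cite[\S III]{RYZ} assumes $\eta\le\frac{1-\rho}{2(1+\rho)}$, where
\[
\rho^2=\frac{k\delta^2}{(1-\delta^2)(t-k)}\quad\text{if }t\ge4k/3,\qquad\quad\rho^2=\frac{\gamma k}{t-3\gamma k}\quad\text{if }t<4k/3.
\]
Its error constant contains the factor $(1-\rho)^{-2}$, and $\rho\to1$ at the threshold \eqref{eq:CZ}.

The weaker condition $\eta<\frac{1-\rho}{1+\rho}$, that is $L\rho<1$, already implies $\delta<\delta_*$. For $t<4k/3$, it gives $t>(3+L^2)\gamma k\ge2(1+L)\gamma k$. For $t\ge4k/3$, it says that $\Psi_0<t-k$. This is $\delta<\delta_*$ on the first branch of \eqref{eq:dstar}; on the second branch it gives $Q(t-k)>0$, so that $Q$ has positive discriminant and again $t>2(1+L)\gamma k$. Our restriction for odd $t$ is automatic when $t\ge4$ and $\eta\le1/2$. Thus, for $t\ge4$, theorem \ref{thm:all} covers the range of \cite{RYZ} for the problem \eqref{eq:lasso}, with a constant that stays bounded at the threshold.
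\end{remark}

\subsection{$\ell_1$-error bound}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(iii)}]
For every $\mu$, \eqref{eq:basic} and \eqref{eq:dK} give
\[
\lambda|\bd|_1\le\big(\mu+2\lambda\sqrt{k/a}\big)|A\bd|_2-|A\bd|_2^2\le\Big(\lambda\sqrt{k/a}+\frac\mu2\Big)^2.
\]
This is the bound with the additional term $\mu^2/(4\lambda)$.

Now assume $\mu\le2\lambda\sqrt{k/b}$. Put $c:=\frac{\mu}{2\lambda}\sqrt{a/k}$, so that $bc^2\le a$. Let $T:=K\cup F$ and $P:=(A_T^\top A_T)^{-1}$. Choose $\bs\in\{\pm1\}^T$ with $\ip{\bs}{\bd}=|\bd|_1$, and note that $\bs_F=\bv_F$. We have $\bd=P(A_T^\top\be-\lambda\bv_T)$, and $\frac\mu\lambda\sqrt X=2c\sqrt{Xk/a}\le c(k/a+X)$ for all $X\ge0$. Therefore
\begin{equation}\label{eq:l1}
\frac{|\bd|_1}\lambda\le\frac\mu\lambda\sqrt{\ip{\bs}{P\bs}}-\ip{\bs}{P\bv_T}\le\frac{ck}a+\ip{\bs}{P\bw},\qquad\bw:=c\bs-\bv_T.
\end{equation}
The RIP implies $\|abP-I\|_{2\to2}\le\delta$, and so $ab\ip{\bs}{P\bw}\le\ip{\bs}{\bw}+\delta|\bs|_2|\bw|_2$. We have $|w_i|\le1+c$ on $K$, and $w_i=-(1-c)\sigma_i$ on $F$. Hence
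\begin{align*}
\ip{\bs}{\bw}&\le(1+c)k-(1-c)f_\lambda,\\
|\bs|_2|\bw|_2&\le\frac{1+c}2|\bs|_2^2+\frac{|\bw|_2^2}{2(1+c)}\le(1+c)k+\frac{1+c^2}{1+c}f_\lambda.
\end{align*}
Combining these estimates,
\[
ab\ip{\bs}{P\bw}\le(1+c)bk+\frac{bc^2-a}{1+c}f_\lambda\le(1+c)bk.
\]
Thus \eqref{eq:l1} gives $|\bd|_1\le(1+2c)k\lambda/a=k\lambda/a+\mu\sqrt{k/a}$.
\end{proof}

For $\delta=0.7$, theorem \ref{thm:main} gives $|\bd|_2\le3.34\sqrt k\,\lambda+1.83\mu$ and $|\bd|_1\le3.34k\lambda+1.83\sqrt k\,\mu$. The bounds reported in \cite{FTZ} are $4.43\sqrt k\,\lambda+5.48\mu$ and $16.97k\lambda+24.04\sqrt k\,\mu$.

\subsection{An extremal example}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(iv)}, errors]
Take $N=k$ and
\[
\bu:=\one_K/\sqrt k,\qquad A:=(I-\delta\bu\bu^\top)^{1/2},\qquad\be:=\mu\bu,\qquad\bv:=-\one_K.
\]
Then \eqref{eq:RIP} holds for every $t$, and \eqref{eq:recipe} holds with
\[
\bd=\Big(\frac{\sqrt k\,\lambda}{1-\delta}+\frac\mu{\sqrt{1-\delta}}\Big)\bu.
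\]
Since $|\bu|_2=1$ and $|\bu|_1=\sqrt k$, both displayed upper bounds are attained. For $k\ge2$, the columns can be normalized as in remark \ref{rem:unit}.
\end{proof}

\end{document}
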